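# Optimal deterministic algorithms for rich lines and Line Cover kernelization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We list all lines containing at least λ of n given points in the plane, together with their points, in deterministic time O(n log(2n/λ) + n²/λ²). This is optimal for all n and λ. It yields a deterministic k²-point kernel for Line Cover in optimal time O(n log k). The main tool is a deterministic O(n log n)-time construction of optimal planar simplicial partitions for every class size. We also show that, with randomization and a (1−ε) slack in the threshold, the term n²/λ² drops to n²/λ³ up to logarithmic factors.

## 1. Introduction

Let S be a set of n distinct points in the plane, and let 2 ≤ λ ≤ n. A line is *λ-rich* if it contains at least λ points of S. **Rich Lines** asks for all λ-rich lines. **Exact Fitting** asks for a line containing the most points. **Line Cover** asks whether k lines can cover S.

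### Previous results

Guibas, Overmars and Robert [8] solved Rich Lines deterministically in time O(min{n², (n²/λ) log(2n/λ)}). Chen, Huang, Kanj and Xia [5] proved the following.

- For λ ≥ ln n, Rich Lines has a Monte Carlo algorithm with running time O(n log(n/λ) + (n²/λ²) log n log(n/λ)).
- A k²-point kernel for Line Cover can be computed in Monte Carlo time O(n log k + k² log²k (log log k)²) and space O(k² log²k).
- Such a kernel can be computed deterministically in time O(n log k + k³ log³k √(log log k)).
- In the algebraic computation tree model, Rich Lines needs time Ω(n log(n/λ)), and kernelization needs time Ω(n log k). The second bound builds on [7].

To my knowledge these are still the best bounds. The kernel size is essentially optimal unless coNP ⊆ NP/poly [9].

### New results

We work on the real RAM and make no general-position assumption.

**Theorem 1.** All λ-rich lines, each with the list of its points, can be computed deterministically in time

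O(n log(2n/λ) + n²/λ²).

Exact Fitting can be solved within the same bound, where λ is the optimum.

This listing bound is optimal for all n and λ. If only the lines are required, it is optimal for λ = Ω(√(n/log n)). At λ = √n it is O(n log n), whereas the previous bounds are O(n^{3/2} log n) deterministic and O(n log²n) Monte Carlo.

**Theorem 2.** For k ≥ 2, a kernel for Line Cover with at most k² points can be computed deterministically in time O(n log k), using one pass over the input and O(k² log k) space.

This matches the lower bound of [5] and improves both kernelization algorithms given there.

**Theorem 3.** Fix 0 < ε < 1. There is a Monte Carlo algorithm with running time

O(n log(2n/λ) + (n²/λ³) log²n)

that, with probability at least 1 − n⁻², outputs every λ-rich line and only lines with at least max{2, (1−ε)λ} points. If there are m lines of the latter kind, exactly the λ-rich lines are obtained in O((nm)^{2/3}) additional time.

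There can be Ω(n²/λ³) rich lines, so the first bound is optimal up to logarithmic factors. At λ = n^{1/3} it is O(n log²n), whereas the algorithm of [5] takes O(n^{4/3} log²n).

All three theorems use the next one. A line *splits* a finite set unless the set lies entirely on the line or strictly on one side of it.

**Theorem 4.** There is a constant K ≥ 1 such that, for every integer 2 ≤ s ≤ n, one can partition S deterministically in time O(n log(2n/s)) into classes with sizes in [s, 2s), so that every line splits at most K√(n/s) classes.

Matoušek [10] achieved this time for s ≥ n^δ, and time O(n^{1+δ}) in general. Chan's optimal partition tree [2] is built in O(n log n) time but is randomized. The structures based on Wang's deterministic variant [11] take O(n^{1+δ}) time. Our applications need small classes, down to s = O(1).

For constant λ, Theorem 1 remains quadratic. We do not improve the time for detecting three collinear points.

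## 2. Notation and known tools

Logarithms are binary. Parameters defined by roots or logarithms may be rounded, which affects only constants.

Triangles are closed, bounded and nondegenerate. A *tiling* of a triangle is a decomposition into triangles with disjoint interiors. A line *crosses* a segment or triangle e if e has points strictly on both sides of it.

Let H be a multiset of nonvertical lines. We write cr_H(e) for the number of its lines that cross e. For a triangle v, we write X_H(v) for the number of ordered pairs of lines of H that meet in a single point lying in the interior of v. The sum of X_H(v) over a tiling is at most |H|².

We use the duality between the point (α,β) and the line y = αx − β. An *enclosing triangle* for S is a triangle in the dual plane whose interior contains all vertices of the dual arrangement and meets all its faces. One can be found in O(n log n) time, because the largest absolute coordinate and the smallest positive gap between abscissae bound all vertices.

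We use the following published results.

**F1 (Szemerédi–Trotter [12]).** The number of λ-rich lines is O(n²/λ³ + n/λ).

**F2 (Matoušek [10]).** For fixed δ > 0, a partition as in Theorem 4, with K depending on δ, can be computed deterministically in time O(n^{1+δ}). If s ≥ n^δ, it can be computed in time O(n log(2n/s)).

**F3 (Chazelle [4]; see [11, Lemma 1]).** There is a constant C₀ with the following property for every fixed a ≥ 2. Given a triangle v and a multiset H of at most N lines, one can tile v in time O(1+|H|) with at most C₀(a^{5/4} + a²X_H(v)/N²) triangles, each crossed by at most N/a lines.

Degenerate inputs to F3 reduce to general position as follows. Shrink v by an infinitesimal η, and add iη² + i²η³x to the i-th line. This creates no new interior intersections. Run the algorithm symbolically, let η → 0, and discard triangles of area zero. For fixed a the overhead is constant.

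**F4 (Chan–Zheng [3]).** All incidences between n points and m lines can be reported deterministically in time O((nm)^{2/3} + n log(m+2) + m log(n+2)). This is the asymmetric form of their O(n^{4/3}) bound; see [3, §2] for reporting.

**F5 (Fredman [6]).** If the order of Q items is known to belong to a set Γ of permutations, a comparison tree of depth at most log|Γ| + 2Q sorts them. The tree performs a weighted insertion sort, and can be built from Γ in time polynomial in Q and |Γ|.

**F6 (see [1]).** A family of ν^{O(1)} polynomials in O(ν) real variables, with bounded degrees and bounded integer coefficients, has ν^{O(ν)} realizable sign patterns. They can be listed in time 2^{ν^{O(1)}}.

Fix an integer a ≥ 2 with 6C₀a^{5/4} ≤ a^{3/2}. The next lemma is Chazelle's hierarchical cutting.

**Lemma 5.** Let H consist of N ≥ 1 lines, let v be a triangle, and put X = X_H(v).

(a) There is a tree of triangles with root v in which each internal node is tiled by O(1) children. Level i has O(a^{3i/2} + a^{2i}X/N²) nodes, each crossed by at most N/aⁱ lines. Each such node, with its list of crossing lines, costs O(1+N/aⁱ) time.

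(b) For b ≥ 2, one can tile v in time N·b^{O(1)} with at most b/2 triangles, each crossed by O(√(X/b) + N/b^{2/3}) lines.

*Proof.* Apply F3 recursively. The level sizes satisfy n_{i+1} ≤ a^{3/2}n_i + C₀a^{2i+2}X/N², which gives (a).

For (b), stop at the first level i such that aⁱ ≥ b or n_{i+1} > b/2. In either case b = O(a^{3i/2}) or b = O(a^{2i}X/N²). This gives the required bound on N/aⁱ. ∎

## 3. Cuttings and approximate counting in near-linear time

In Sections 3 and 4, n exceeds a sufficiently large constant. The notation Õ hides a power of log n with an absolute exponent. All multisets have size at most n³.

A *range* is a set of lines defined by a Boolean condition on whether each of at most three fixed points is above, on or below the line. The next lemma is the standard way to obtain an approximation from a path with low crossing number.

**Lemma 6 (thinning).** There is an integer L = log^{O(1)}n with the following property. Given a multiset H of N nonvertical lines and an integer g ≥ 2, one can find in time O(1 + N log n) a submultiset H′ of size ⌊N/g⌋ such that every range R satisfies

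| |H∩R| − g|H′∩R| | ≤ gL√N.

*Proof.* We order the distinct dual points. For a set of N points, apply F2 with s = ⌈√N⌉, order each class recursively, and concatenate the orders. This takes O(N log N) time.

Let κ(N) be the largest number of consecutive pairs split by a line, over sets of at most N points. Then

κ(N) ≤ √N + O(N^{1/4})·κ(2√N+2).

The ratio κ(N)/√N grows by a constant factor on each of O(log log N) levels. Hence κ(N) ≤ √N log^{O(1)}n.

List H in this order, with copies consecutive, and keep every g-th line. A range occupies at most 3κ(N)+1 intervals of the list. Each interval contributes an error less than g. ∎

Call (H′,ω) an *E-sketch* of H in a triangle v if all lines of H′ cross v and

|cr_H(e) − ω·cr_{H′}(e)| ≤ E for every segment or triangle e ⊆ v.

We call ω its weight and E its error. A sketch satisfies

ω|H′| ≤ cr_H(v) + E and ω²X_{H′}(v) ≤ X_H(v) + E(2cr_H(v)+E).  (1)

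The first inequality is the case e = v. For the second, let Y count the pairs in H×H′ that meet in a single point interior to v. Summing the sketch inequality over the chords h∩v with h ∈ H′ gives ωX_{H′}(v) ≤ Y + E|H′|. Summing it over the chords of the lines of H that cross v gives ωY ≤ X_H(v) + E·cr_H(v). These two bounds and the first inequality imply the second.

To *pass* a sketch to a triangle u ⊆ v *with factor g*, drop the lines that do not cross u and thin the rest by Lemma 6. The result is a sketch in u with weight gω and error E + ωgL√(cr_{H′}(u)).

Running Chazelle's construction on sketches avoids storing the full lists of crossing lines.

**Lemma 7.** Let Δ be a triangle, let H be a multiset of 1 ≤ N ≤ n nonvertical lines, and let 1 ≤ r ≤ n. In time O(N log n) + Õ(r²) one can compute:

(a) a tiling of Δ with O(r²) triangles, each crossed by at most N/r lines;

(b) a structure that, for any point q interior to Δ, returns in time O(log n) the numbers of lines strictly above and strictly below q, each with error at most N/r.

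*Proof.* Let d be least with a^d ≥ 2r. Put E = N/a^{d+1} and M = (6dLa^{d+2})² = Õ(r²).

Choose a power ω of two, possibly less than 1, with N₀ := N/ω ∈ [M, 2M). If ω ≤ 1, replicate each line 1/ω times. Otherwise thin log ω times with factor 2. This takes O(N log n + M) time and incurs an error of at most

Σ_{1≤2ⁱ<ω} 2^{i+1}L√(N/2ⁱ) ≤ 5LN/√N₀.

The resulting lines that cross Δ form the sketch at the root.

We build levels 0,…,d. A node v of level i holds a sketch (H_v, ωaⁱ) with |H_v| ≤ N₀/a^{2i}. If i < d, we tile v by applying F3 to H_v with the bound N₀/a^{2i}, and pass the sketch to each child with factor a.

This preserves the size bound and adds an error of at most √a·LN/√N₀. The total error along a path is therefore at most (5+d√a)LN/√M ≤ E. By (1),

cr_H(v) ≤ N/aⁱ + E ≤ 2N/aⁱ.

At level d this is at most N/r.

Let n_i be the size of level i. Summing the second inequality in (1) over that level gives

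Σ_v X_{H_v}(v)/(N₀/a^{2i})² ≤ (N² + 5n_iEN/aⁱ)/(N/aⁱ)² ≤ a^{2i} + 5n_i/a.

By F3 and the choice of a, we get n_{i+1} ≤ a^{3/2}n_i + C₀a^{2i+2}. Thus n_i = O(a^{2i}), and each level stores O(M) lines. This proves (a).

For (b), store at each node the total weights of the lines dropped there that pass above and below its interior. At each internal node v, also sort the intersections of H_v with each of the O(1) edges of its children. Store the counts above and below at each intersection and on each interval between them.

Given q, descend to the deepest node v whose interior contains q, adding the stored weights. The thinnings on this path contribute an error of at most E, because "above q" and "below q" are ranges.

If v is a leaf, ignore H_v, whose total weight is at most N/a^d. Otherwise q lies on an edge of a child of v, and binary search gives the exact counts for H_v. The total error is at most 2N/a^d ≤ N/r. ∎

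**Lemma 8.** Given m ≤ n nonvertical lines and at most T ≤ n triangles, one can estimate how many triangles each line crosses, with error at most √T/log³n, in total time Õ(m+T).

*Proof.* For a line h of slope α, let the *top* and *bottom* vertices of a triangle be those maximizing and minimizing y − αx. The indicator that h crosses the triangle equals

[top is strictly above h] + [bottom is strictly below h] − 1.

We estimate the sum of the first term. The second is symmetric.

The top vertex of a triangle is constant on each of at most three slope intervals. Build a balanced binary tree with d = O(log n) levels on the lines sorted by slope. Store each top vertex at the O(d) nodes that canonically cover its interval.

A node stores N ≤ T vertices. If N > 0, apply Lemma 7(b) to their dual lines, with r = ⌈2d√N log³n⌉ and a triangle containing the duals of all m lines in its interior. The values N sum to O(Td), so this takes Õ(m+T) time.

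Each line queries the at most d structures on its path. Each answer has error at most √T/(2d log³n), which proves the lemma. ∎

## 4. Proof of Theorem 4

We first handle a given set of test lines. We use Chan's scheme of refining cells under multiplicative weights [2], in a greedy order as in Wang [11]. The new step is to refine each level in only polylogarithmically many batches. Section 3 lets us process each batch in near-linear time.

**Proposition 9.** Let n^{1/3} ≤ t ≤ n/2, and let H be a nonempty set of m = O(t) nonvertical lines, with m ≤ n. In time O(n log n) + Õ(t) one can tile a triangle containing S with at most 2t triangles such that:

- each triangle has at most 2n/t points of S in its interior;
- each line of H crosses O(√t) triangles.

*Proof.* Put J = ⌊log t/(4 log log n)⌋ and g = ⌊t^{1/(2J)}⌋. For large n,

J ≥ 40, log²n − 1 ≤ g ≤ log³n, t/2 ≤ g^{2J} ≤ t.

**The tree.** We build a tree of triangles with levels 0,…,J, whose root contains S. A triangle of level j will have at most n/g^{2j} points in its interior.

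To *refine* such a triangle, we first tile it with at most g²/2 triangles, called *pieces* and specified below. In each piece, we rank the interior points by angle around one vertex. We then cut from that vertex through every ⌈n/g^{2j+2}⌉-th point. The resulting triangles are the children, and they satisfy the bound on interior points.

Let x_i be the number of descendants i levels below a given node. Then x_i ≤ x_{i−1}g²/2 + g^{2i}, so

x_i ≤ 2g^{2i}.  (2)

Point location and multiple selection cost O(log g) per point and level, plus g^{O(1)} per node. A boundary point is carried along in any one triangle containing it. The total is O(n log n) + Õ(t).

For a constant B ≥ 1 fixed below, put κ_j = Bg^j + g^{4+0.9j}. For large n,

g^j ≤ κ_j ≤ 2g^{j+4} and κ_{j+1} ≥ g^{0.9}κ_j.

We maintain the invariant that *every line of H crosses at most κ_j triangles of level j*. Since J ≥ 40, we have κ_J ≤ (B+1)g^J, so the invariant gives the required crossing bound.

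For levels 0, 1 and 2 the invariant follows from (2), using a single piece in each refinement. Suppose levels 0,…,j have been built, where 2 ≤ j < J. Put M = (7JLg^{J+5})². Then m ≤ M = Õ(t).

**Claim.** Let G be a multiset of at most 2M lines from H. In time Õ(t) one can compute pieces and a number y_v for every triangle v of level j, such that each piece of v is crossed by at most y_v lines of G. Moreover, every set V of triangles of level j satisfies

Σ_{v∈V} g²y_v = O(M(g√|V| + g^{2/3}κ_j)).  (3)

The constant in (3) is independent of B.

*Proof of the claim.* Start at the root with the lines of G that cross it, with weight 1 and error 0. Pass this sketch down the tree with factor g. A node v of level i receives a sketch (G_v, gⁱ) with error bound E_v. For a child u of v we set

E_u = E_v + g^{i+1}L√|G_v|.

We show by induction that, summing over level i ≤ j,

Σ|G_v| ≤ 5g⁴M and ΣE_v ≤ g^{i−2}M.  (4)

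This is clear for i = 0. If (4) holds on all levels l < i, then (2) and Cauchy–Schwarz give

ΣE_v ≤ Σ_{l<i} 2g^{2(i−l)}·g^{l+1}L·√(2g^{2l}·5g⁴M) ≤ 7JLg^{2i+3}√M ≤ g^{i−2}M.

By (1) and the invariant,

gⁱΣ|G_v| ≤ 2Mκ_i + g^{i−2}M ≤ 5g^{i+4}M.

This proves (4). In particular, all sketches are computed in time Õ(t).

For each v of level j, obtain its pieces by applying Lemma 5(b) to G_v with b = g². If G_v is empty, use a single piece. By (4), this takes Õ(t) time in total. Define

y_v = E_v + g^j·max_σ cr_{G_v}(σ),

where σ ranges over the pieces of v. The sketch property gives cr_G(σ) ≤ y_v.

Write c_v = cr_G(v). By (1),

g^j|G_v| ≤ c_v + E_v and g^j√(X_{G_v}(v)) ≤ √(X_G(v)) + c_v/g + gE_v.

Lemma 5(b) therefore gives

g²y_v = O(g√(X_G(v)) + g^{2/3}c_v + g²E_v).

We have ΣX_G(v) ≤ 4M², Σc_v ≤ 2Mκ_j, and g²ΣE_v ≤ Mκ_j. Summing over V and applying Cauchy–Schwarz proves (3), and hence the claim.

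**Batches.** For each node of level j−2, label its grandchildren with distinct numbers from 1,…,2g⁴. A *batch* consists of all triangles of level j with a given label.

A batch has at most 2g^{2j−4} triangles. A line of H crosses at most κ_{j−2} of them, since their grandparents are distinct. However they are refined, the line therefore crosses at most

D := 2g²κ_{j−2} ≥ 2g^j

of their children.

**Choosing the next batch.** Let load(h) be the number of triangles of level j+1 created so far that h crosses. Put w(h) = 2^{load(h)/D} and W = Σ_{h∈H} w(h). Initially W = m.

Suppose i batches remain. Lemma 8, with T = 2g^{2j+2}, estimates all loads to within D. This gives powers of two w̃(h) with w(h)/4 ≤ w̃(h) ≤ 2w(h).

Form G by taking ⌈M·w̃(h)/Σw̃⌉ copies of each h. Then |G| ≤ 2M, and h has at least Mw(h)/(8W) copies.

Apply the claim to G. Refine the remaining batch that minimizes Σ_v 2g²y_v, using the computed pieces, and call this minimum z_i. Applying (3) to the union of the i remaining batches gives

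z_i/M = O(g^{j−1}/√i + g^{2/3}κ_j/i).

Let δ(h) ∈ [0,D] be the resulting increase in load(h). Every child lies in a piece, so Σ_{h∈G} δ(h) ≤ z_i. Hence Σ_{h∈H} w(h)δ(h) ≤ 8Wz_i/M. Since 2^x ≤ 1+x on [0,1], the total weight W grows by a factor of at most 1 + 8z_i/(MD).

**The final loads.** After all 2g⁴ batches, the inequality w(h) ≤ W gives

load(h) ≤ D log m + O(Σ_i z_i/M) ≤ D log m + Cg^{j+1} + Cg^{2/3}κ_j log g,

where C ≥ 1 is independent of B. Set B = 2C, so that Cg^{j+1} ≤ κ_{j+1}/2.

Since log m ≤ 2√g, the first term is at most 4g^{2.5}κ_{j−2} ≤ 4g^{−0.2}κ_{j+1}. The last term is at most C(log g)g^{−0.2}κ_{j+1}. For large n the sum of all three is at most κ_{j+1}, which proves the invariant.

There are at most 2Jg⁴ batches over all levels, and each costs Õ(t) apart from the handling of points. This proves the time bound. ∎

*Proof of Theorem 4.* For s > √n, use F2. Let c ≥ 1 be a constant such that the Õ(t) terms in Proposition 9, and in Lemma 7 with r = ⌈√t⌉, are O(t log^c n). First suppose log^c n ≤ s ≤ √n.

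**Grouping half the points.** Put t = n/(28s). Apply Lemma 7(a) to the duals of S in an enclosing triangle, with r = ⌈√t⌉. Let H consist of the O(t) lines dual to the vertices of this tiling. Apply Proposition 9. These steps take O(n log n) time.

Assign each point to one final triangle containing it. Within that triangle, assign it to one of the seven relatively open faces: the interior, three edges and three vertices. In each face form as many groups of exactly s points as possible, taking consecutive points on edges. At most 14ts = n/2 points remain ungrouped.

A line that does not cross a triangle splits none of its groups. A line that crosses it splits at most 56 interior groups and at most one group per edge. Thus each line of H splits O(√t) groups.

We extend this to all lines by Matoušek's test-set argument. A group split by a line is also split by one of two slight translates of that line. It therefore suffices to treat lines ℓ that avoid S. Without changing how ℓ divides S, we may assume that ℓ is nonvertical and that its dual point is interior to a triangle σ of the dual tiling.

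Then ℓ is a convex combination, with positive coefficients, of the three lines h₁,h₂,h₃ ∈ H dual to the vertices of σ. Suppose a group is split by ℓ but by no h_i. All its points have the same triple of signs with respect to h₁,h₂,h₃. This triple must contain both + and −, since otherwise it would determine the sign with respect to ℓ.

Hence the duals of all s points of the group cross σ. There are at most n/(s√t) = 28√t such groups. So every line splits O(√(n/s)) groups.

**The remaining points.** Repeat this procedure on the ungrouped points while at least s² remain. Then apply F2 if at least s remain, and otherwise add the remaining points to one group. The running times and the bounds on split groups both decrease geometrically.

**Small classes.** If s < log^c n, first partition with s₀ = ⌈log^c n⌉. Then partition each class by F2 with δ = 1/c. This costs O(ns₀^{1/c}) = O(n log n). A line can split a subclass only if it splits the class, so it splits O(√(n/s₀))·O(√(s₀/s)) subclasses. ∎

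## 5. Proof of Theorem 1

### 5.1 Large thresholds

Suppose λ ≥ 6K√n, and put ρ = n/λ. Apply Theorem 4 with s = ⌊λ²/(16K²n)⌋ ≥ 2. There are O(ρ²) classes.

The classes split by a line contain at most 2K√(ns) ≤ λ/2 points. So a λ-rich line contains entire classes of total size at least λ/2.

Sort the collinear classes by their lines, and keep the lines whose classes have total size at least λ/2. There are at most 2ρ of them. Find their points by F4. Since ρ ≤ √n, the total time is O(n log 2ρ).

For smaller λ we have log(2n/λ) = Ω(log n). It therefore suffices to achieve time O(Φ(n,λ)), where

Φ(n,λ) = n log n + n²/λ².

### 5.2 Merging local answers

Let 2 ≤ τ ≤ s ≤ n satisfy

Kτ√(n/s) ≤ λ/2.  (5)

The procedure **Merge(s,τ)** is as follows.

1. Compute the partition of Theorem 4.
2. In each class, record every τ-rich line and its number of points in that class.
3. Sort the records by line, and keep the lines whose counts sum to at least λ/2.
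4. Find the points of these lines by F4, and output the λ-rich ones.

A class with between 1 and τ−1 points on a line is split by that line. By (5), such classes contain at most λ/2 points of the line. So step 3 keeps every λ-rich line, and the procedure is correct.

By F1, step 3 keeps m = O(n²/λ³ + n/λ) lines. We have (nm)^{2/3} = O(n + n²/λ²). If n ≤ λ³, then also m log n = O(Φ(n,λ)). Hence, for n ≤ λ³, steps 1 and 4 cost O(Φ(n,λ)).

### 5.3 Two reductions

Each reduction below spends O(Φ(n,λ)) time and creates subinstances whose Φ-values sum to O(Φ(n,λ)). A subinstance with fewer points than its threshold is discarded.

**Reduction A: to at most λ³ points.** Suppose n > λ³. Find the vertical rich lines by sorting. Apply Lemma 5(a) to the duals of S in an enclosing triangle, stopping at the first level d with n/a^d ≤ λ³.

Let q be the dual point of a nonvertical rich line. Let v be the deepest node whose interior contains q. All dual lines through q cross v.

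- If v is a leaf, we find q by solving the subinstance formed by the points whose duals cross v. From this subinstance we keep only answers whose dual points are interior to v.
- Otherwise q lies on one of the O(1) edges of the children of v. We find all such points, with their incident lines, by sorting the intersections of these edges with the lines crossing v. At most one dual line contains a given edge, and we add it to each point on that edge. We keep only points interior to v and remove duplicates among the edges.

Each rich line is reported exactly once. The construction and sorting cost

O(Σ_{i≤d} a^{2i}(n/aⁱ) log(2+n/aⁱ)) = O((n²/λ³) log λ).

There are O(n²/λ⁶) leaves, each with Φ-value O(λ⁴), as required.

**Reduction B: to threshold ⌈log λ⌉.** Suppose n ≤ λ³. If λ is below a suitable constant, use brute force. Otherwise run Merge with

τ = ⌈log λ⌉ and s = max{τ, ⌈4K²τ²n/λ²⌉} ≤ n.

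Condition (5) holds. The subinstances are those of step 2, and their Φ-values sum to

O((n/s)(s log s + s²/τ²)) = O(Φ(n,λ)).

By F1, the number of records is

O((n/s)(s²/τ³ + s/τ)) = O((n + n²/λ²)/τ).

Since log n = O(τ), sorting them also costs O(Φ(n,λ)).

### 5.4 Tiny instances

Apply the reductions in the order A, B, A, B, A. This loses only a constant factor. Every remaining instance has ν points and a threshold μ with

μ ≤ ν ≤ μ³ = O((log log n)³),

where n is the original input size. Following Chan and Zheng [3], we finish with precomputed decision trees.

If μ is bounded, use brute force. Otherwise run Merge with τ = 2 and s = max{2, ⌈16K²ν/μ²⌉}. To perform steps 2 and 3, sort all pairs of points in a common class by the line they span. Then count the distinct endpoints on each line, which takes linear time by marking. There are Q = O(ν + ν²/μ²) pairs.

Order vertical lines first, by abscissa, and the others by slope and then intercept. Break ties by the indices of the pairs. This order is determined by the signs of ν^{O(1)} polynomials of bounded degree in the 2ν coordinates.

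Number the points class by class. For a fixed list of class sizes, F6 shows that only ν^{O(ν)} orders are possible. By F5, a comparison tree of depth O(Q + ν log ν) = O(Φ(ν,μ)) sorts the pairs.

Build these trees once, for all relevant ν and all lists of class sizes. This takes 2^{(log log n)^{O(1)}} = O(n) time. Each tiny instance is then solved in time O(Φ(ν,μ)). This proves the bound for Rich Lines.

### 5.5 Exact Fitting

Run the algorithm with threshold max{2, ⌈n/ρ⌉} for increasing ρ, until the output is nonempty. Return the richest line found.

Start with ρ = 2 and square it repeatedly, capping it at √(n log n). Each of these calls costs O(n log ρ). After reaching the cap, double ρ each time. Each later call costs O(ρ²).

In both phases the costs form a geometric sum. If λ is the optimum, every unsuccessful call has ρ < n/λ. The total is therefore O(n log(2n/λ) + n²/λ²). ∎

### 5.6 Optimality

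The lower bound Ω(n log(n/λ)) is proved in [5]. For λ > n/2, listing one rich line already takes Ω(n) time.

For λ ≤ n/2, put h = ⌊n/λ⌋ and take Elekes's grid {1,…,λ}×{1,…,h}, padded to n points. Every line y = αx + β with integers 0 ≤ α ≤ h/(2λ) and 1 ≤ β ≤ h/2 contains λ grid points. There are Ω(n²/λ³) such lines, and listing their points takes Ω(n²/λ²) time.

## 6. Proof of Theorem 2

If n ≤ k², return the input. Otherwise process the points in batches, as in [5, 7].

Maintain a set 𝓕 of at most k forced lines and the set R of points read so far that 𝓕 does not cover, with |R| ≤ k². Both are initially empty. For each batch of at most k² points:

1. Use F4 to discard the points covered by 𝓕, and add the others to R.
2. Use Theorem 1 to find all (k+1)-rich lines of R. Add them to 𝓕 and delete their points from R.
3. If |𝓕| > k or |R| > k², return a fixed no-instance.

At the end, return (R, k − |𝓕|).

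A line with more than k points belongs to every cover by at most k lines, because any other line covers at most one of its points. After step 2, every line contains at most k points of R. So R cannot be covered by k lines if |R| > k². Both rejection rules are therefore valid, and the returned instance is equivalent to the input.

Step 1 involves at most k² points and k lines. Step 2 involves at most 2k² points and the threshold k+1. Each batch thus takes O(k² log k) time and space. There are O(n/k²) batches, for a total time of O(n log k). ∎

## 7. Proof of Theorem 3

For λ ≥ √n, use Theorem 1. Otherwise apply Theorem 4 with

s = min{n, ⌈9K²n/(ελ)²⌉} = O(n/λ²).

This takes O(n log n) = O(n log(2n/λ)) time.

For a line ℓ spanned by S, let f(ℓ) count the points on ℓ that have another point of their own class on ℓ. A class with exactly one point on ℓ is split by ℓ, and no such class exists if s = n. Hence

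|S∩ℓ| − ελ/3 ≤ f(ℓ) ≤ |S∩ℓ|.

Draw q = ⌈Cε⁻²(n/λ) ln n⌉ points independently and uniformly, where C is a large constant. Each draw casts one vote for each distinct line joining the drawn point to another point of its class. Output the lines that receive at least (1−2ε/3)λq/n votes.

The number of votes for ℓ is binomial with mean f(ℓ)q/n. If ℓ is λ-rich, the mean is at least (1−ε/3)λq/n. If ℓ has fewer than (1−ε)λ points, the mean is at most (1−ε)λq/n.

In either case, Chernoff's bound shows that ℓ is misclassified with probability at most exp(−Ω(ε²λq/n)) ≤ n⁻⁴. A union bound over the fewer than n² spanned lines proves correctness.

There are O(qs) = O((n²/λ³) log n) votes, and sorting them gives the stated time. For the exact answer, apply F4 to the output list. It has at most m lines, and m = O(n²/λ³) by F1. So only the term O((nm)^{2/3}) is added. ∎

**Remark.** Removing the term (nm)^{2/3} would improve the known bound for detecting point–line incidences. Given n points and n^{2/3} nonvertical lines, put λ = n^{1/3}. Add λ−1 points to each line, to the right of all input points and all intersections of the lines. An input line is now λ-rich exactly when it contains an input point. An exact algorithm running within the first bound of Theorem 3 would decide this in O(n log²n) time, whereas F4 gives O(n^{10/9}).
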